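\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\numberwithin{equation}{section}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Classification and dynamics of KPI lumps with prescribed peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-lump solutions of the Kadomtsev-Petviashvili (KP) I equation form families labeled by the partitions $\lambda$ of an integer $N$. Here the individual solutions with well separated peaks are classified, at any time and uniformly in $N$. Let $z_1,\ldots,z_N$ be any points of the plane for which $\eps=\max_j\sum_{l\ne j}|z_j-z_l|^{-1}$ is below an absolute constant. The number of solutions of type $\lambda$ centered at these points, counted with multiplicity, is shown to equal the number of standard Young tableaux of shape $\lambda$. Each solution is a sum of $N$ simple lumps up to an error $O(\eps)$, and this order is sharp. The centers obey the Calogero-Moser equations with relative error $O(\eps)$ in each pair force. To leading order, their velocities are given by a joint eigenvalue of the Gaudin Hamiltonians in the irreducible representation $\lambda$ of the symmetric group. As an application, the long time splitting into $N$ lumps is proved for almost every solution of each family, with no assumption on the roots of the Wronskian-Hermite polynomials.
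\end{abstract}

\section{Introduction}

Weakly nonlinear long waves which travel in one direction and vary slowly in the transverse direction are governed by the Kadomtsev-Petviashvili (KP) equation~\cite{KP}. It is a standard model for plasmas, shallow water and nonlinear optics, and a basic example of an integrable equation in two space dimensions. This article deals with the case of positive dispersion, the KPI equation
\begin{equation}\label{kp}
(4u_t+6uu_x+u_{xxx})_x=3u_{yy}.
\end{equation}

Equation \eqref{kp} has localized rational solutions called lumps~\cite{MZ}. Lumps with different velocities pass through one another unchanged. When the velocities coincide one obtains the \emph{multi-lumps}, whose peaks interact slowly and scatter anomalously~\cite{GPS,ACTV}. Chakravarty and Zowada~\cite{CZ1} sorted the multi-lumps into families with $2N$ real parameters, one family for each partition $\lambda$ of $N$. For the solutions built from a single phase function they described the splitting into $N$ simple lumps as $|t|\to\infty$, as did Yang and Yang~\cite{YY1}. Except for staircase partitions, both works assume Veselov's conjecture~\cite{FHV} that the nonzero roots of the Wronskian-Hermite polynomials are simple. Yang and Yang later found that generic parameters produce concentric rings of lumps~\cite{YY2}, and further patterns appear in~\cite{CZ3,YY3,QW}.

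These works keep $N$ fixed and let the time, or a parameter, tend to infinity. They leave two questions from~\cite{CZ1} unanswered. First, it is stated there without proof that the $2N$ parameters can be used to place the peaks at will. One would like to know whether this is so, and how many solutions share the same peaks. Second, the peaks are expected there to follow a reduction of the Calogero-Moser system for every $\lambda$, as was found for one-part partitions in~\cite{CZ2}. A formal particle description of this kind goes back to Gorshkov, Pelinovsky and Stepanyants~\cite{GPS}.

This article answers both questions for separated lumps. In a suitably scaled co-moving coordinate $z=r+is$ the simple lump is $U(z)=2\partial_r^2\ln(1+|z|^2)$. The separation of $N$ distinct points is measured by
\begin{equation}\label{eps}
\eps=\max_j\sum_{l\neq j}\frac1{|z_j-z_l|}\,.
\end{equation}
Let $d_\lambda$ be the number of standard Young tableaux of shape $\lambda$. We show that there is an absolute constant $\eps_0>0$ such that the following statements hold for every $N$, every $\lambda$, every time, and every configuration with $\eps\le\eps_0$.
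\begin{itemize}
\item[(a)] Exactly $d_\lambda$ solutions of type $\lambda$, counted with multiplicity, are centered at $z_1,\ldots,z_N$. For generic configurations they are distinct (Proposition~\ref{count}).
\item[(b)] Each of them equals $\sum_jU(z-z_j)+O(\eps)$ on the whole plane (Proposition~\ref{shape}).
\item[(c)] The centers satisfy $\ddot z_j=-18\sum_{l\ne j}(1+O(\eps))(z_j-z_l)^{-3}$. Their velocities are close to $-3$ times a joint eigenvalue of the Gaudin Hamiltonians in the representation $\lambda$ of $S_N$ (Proposition~\ref{dyn}).
\end{itemize}
The constants do not depend on $N$, and the configuration may involve any number of length scales. From (a) and (b) we deduce the long time splitting without Veselov's conjecture, for the solutions studied in~\cite{CZ1,YY1} and for almost every member of each family (Proposition~\ref{long}).

We rely on Wilson's description of rational KP solutions by pairs of matrices~\cite{W}, and on the link between Wronskians and the Gaudin model due to Mukhin, Tarasov and Varchenko~\cite{MTV1,MTV2}. Those results concern the complex zeros of a Wronskian at one value of $y$. The lumps, however, lie at $N$ different values of $y$, and between these values the complex zeros can move far and collide. The main new step is a normal form for Wilson's matrices in which each lump is observed at its own value of $y$.

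Section 2 recalls the construction of the multi-lumps and expresses the $\tau$-function through Wilson's matrices. Section 3 contains the classification and the estimate of the wave form. Section 4 treats the motion of the peaks and the long time behavior, and Section 5 contains concluding remarks.

\section{Construction of multi-lump solutions}

\subsection{Spaces of polynomials}
Let $k=a+ib$ with $b>0$, and let $\theta=kx+k^2y+k^3t$. By the scaling symmetry of \eqref{kp} we take $b=\frac12$. The general case is recovered by dividing $z$ by $2b$ and $t$ by $(2b)^3$, and multiplying $u$ by $4b^2$. The co-moving coordinate is
\[ z=r+is=x+2ky+3k^2t, \]
so that $s=y+3at$ and $\partial_x=\partial_r$. We write $\partial$ for the derivative of a polynomial in one variable, and put $\omega(\partial)=\frac32\partial^2-\partial^3$.

Let $\lambda=(\lambda_1\le\cdots\le\lambda_n)$ be a partition of $N$, with zero parts allowed, and let $m_j=\lambda_j+j-1$. The Schubert cell $\Omega_\lambda\cong\C^N$ is the set of spaces $V$ spanned by polynomials $f_1,\ldots,f_n$ of degrees $m_1,\ldots,m_n$. For $V\in\Omega_\lambda$ put
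\[ g_j=e^{t\omega(\partial)-is\partial^2}f_j,\qquad h_j=(1-\partial)^ng_j,\qquad \phi_j=h_j(z)e^{i\theta}. \]
Then $\phi_j$ is a general linear combination of the $k$-derivatives of $e^{i\theta}$ with highest order $m_j$. The binary Darboux transformation~\cite{MS} gives the nonsingular solution $u_V=2\partial_x^2\ln\det M$ of \eqref{kp}, where $M_{jl}=\int_x^\infty\phi_j\bar\phi_l\,dx'$. Equivalently,
\begin{equation}\label{tau}
u_V=2\partial_r^2\ln\tau,\qquad \tau=\det\Big(\int_0^\infty h_j(z+\xi)\overline{h_l(z+\xi)}\,e^{-\xi}d\xi\Big).
\end{equation}
These are all the solutions of type $\lambda$ constructed in~\cite{CZ1}, with independent parameters in each $\phi_j$. The factor $(1-\partial)^n$ only reparametrizes $\Omega_\lambda$.

Define the polynomials
\[ W_V(t_1,t_2,\ldots)=\Wr(Ff_1,\ldots,Ff_n)(t_1),\quad F=e^{t_2\partial^2+t_3\partial^3+\cdots},\qquad
P_V(z,t)=W_V(z,\tfrac32t-is,-t,0,\ldots), \]
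normalized so that $t_1^N$ has coefficient $1$. If $t_j$ has weight $j$, then $W_V$ has weighted degree $N$, and its part of top weight is the normalized Schur function $W_\lambda$. Note that $P_V$ is a polynomial in $r,s,t$, and is in general not holomorphic in $z$.

\begin{definition}
The \emph{centers} of $u_V$ at time $t$ are the points $z\in\C$ where $P_V(z,t)=0$.
\end{definition}
\noindent Up to a constant factor, $P_V$ is the leading minor $Q(\mathbf 0)$ of~\cite{CZ1}, so the centers are the approximate peak locations used there. A shift of time replaces $V$ by $V_t=e^{t\omega(\partial)}V\in\Omega_\lambda$. Hence any statement about a single time may be proved at $t=0$.

\subsection{Calogero-Moser matrices and Gaudin Hamiltonians}
Three known results will be used.

\smallskip\noindent\textbf{(F1)} The closure $\Ob_\lambda=\bigcup_{\mu\subseteq\lambda}\Omega_\mu$ in the Grassmannian is an irreducible projective variety of dimension $N$, and it has degree $d_\lambda$ in the Pl\"ucker embedding~\cite[\S14.7]{F}. Before normalization, $W_V$ is linear in the Pl\"ucker coordinates of $V$. The Wronskian of a space in $\Omega_\mu$ has degree $|\mu|$.

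\smallskip\noindent\textbf{(F2)} To each $V\in\Omega_\lambda$ corresponds a pair $X,Z$ of $N\times N$ matrices, unique up to simultaneous conjugation, such that $Z$ is nilpotent and
\begin{equation}\label{wilson}
[X,Z]=1-vw,\qquad W_V=\det(t_1-X+2t_2Z+3t_3Z^2+\cdots),
\end{equation}
where $v$ is a column and $w$ is a row. Locally the pair can be chosen to depend continuously on $V$. See~\cite[\S\S5--6]{W}, and also~\cite[\S1]{MTV2}.

\smallskip\noindent\textbf{(F3)} For distinct $\zeta_1,\ldots,\zeta_N$ the Gaudin Hamiltonians are the commuting operators
\[ H_j(\zeta)=\sum_{l\ne j}\frac{(j\,l)}{\zeta_j-\zeta_l}, \]
where the transpositions $(j\,l)$ act in the irreducible representation $\lambda$ of $S_N$. If the Wronskian of $V\in\Omega_\lambda$ has the roots $\zeta_j$, then the numbers $p_j=\big(\partial_{t_2}W_V/2\partial_{t_1}W_V\big)(\zeta_j,0,\ldots)$ form a joint eigenvalue of the $H_j(\zeta)$~\cite[\S1]{MTV2}. If the $\zeta_j$ are real, there are exactly $d_\lambda$ distinct such spaces $V$~\cite{MTV1}.

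\smallskip
In~\cite{MTV2}, $p_j$ is defined through the coefficient of $\partial^{n-2}$ in the monic differential operator with kernel $V$, whose residue at $\zeta_j$ is $\sum_{l\ne j}(\zeta_j-\zeta_l)^{-1}-p_j$. This coefficient equals $(\partial_{t_1}^2W_V-\partial_{t_2}W_V)/2W_V$, so the two definitions agree. Since transpositions act unitarily, (F3) gives
\begin{equation}\label{gaudin}
|p_j|\le\sum_{l\ne j}|\zeta_j-\zeta_l|^{-1}.
\end{equation}
Spaces whose Wronskian has distinct roots are dense in $\Omega_\lambda$. Therefore \eqref{gaudin} holds at every simple root $\zeta_j$, with the other roots repeated according to multiplicity.

\subsection{The multi-lump $\tau$-function}
Let $T=\partial/(1-\partial)$. The Laguerre polynomials $L_j$ are orthonormal for the weight $e^{-\xi}$, and their Laplace transforms give
\[ \int_0^\infty h(z+\xi)L_j(\xi)e^{-\xi}d\xi=(-1)^j\big(T^j(1-\partial)^{-1}h\big)(z). \]
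Let $R_j$ be the row $T^j(1-\partial)^{n-1}(g_1,\ldots,g_n)$ evaluated at $z$. Parseval's identity gives $\tau=\det\sum_{j\ge0}R_j^\dagger R_j$, which is the factorization behind the sum of squares in~\cite{CZ1}. The rows $R_0,\ldots,R_{n-1}$ are unitriangular combinations of the rows of the Wronskian matrix of the $g_j$, so their determinant is $P_V$. Where $P_V\neq0$, write $R_{n+j}=\sum_{l=0}^{n-1}K_{jl}R_{n-1-l}$, and set $K_{jl}=0$ for $l\ge n$. Then $\tau=|P_V|^2\det(1+K^\dagger K)$.

To find $K$, let $F=(1-qT)/(1-pT)$ and compute $\Wr(Fg_1,\ldots,Fg_n)/P_V$ in two ways. First, this Wronskian is the determinant with the rows $T^jF(1-\partial)^{n-1}g$, $0\le j<n$. Subtracting $p$ times each row from the preceding one produces the rows
\[ R_j-qR_{j+1}\quad(j\le n-2),\qquad R_{n-1}+(p-q)\sum_{j\ge0}p^jR_{n+j}. \]
Modulo the first $n-1$ of these, $R_{n-1-l}\equiv q^lR_{n-1}$. So the ratio equals $1+(p-q)\sum K_{jl}p^jq^l$.

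Second, by \eqref{wilson} we have $P_V=\det A$, where
\begin{equation}\label{A}
A=z-X-2isZ+3t(Z-Z^2),
\end{equation}
and applying $F$ adds $(F'/F)(Z)$ to $A$. Put $Y=Z(1-Z)^{-1}$ and $\hat A=(1-Z)A(1-Z)$. Since $Z$ and $Y$ are nilpotent, the ratio equals $\det\big((1-pY)\hat A(1-qY)+p-q\big)/\det\hat A$. Moreover $[Y,\hat A]=[Z,A]=1-vw$, which gives
\[ (1-pY)\hat A(1-qY)+p-q=(1-qY)\hat A(1-pY)+(p-q)vw . \]
Hence the ratio is $1+(p-q)\,w(1-pY)^{-1}\hat A^{-1}(1-qY)^{-1}v$. Comparing coefficients proves the following.

\begin{proposition}\label{tauK}
Wherever the matrix $A$ of \eqref{A} is invertible,
\[ \tau=|\det A|^2\det(1+K^\dagger K),\qquad K_{jl}=wY^j(1-Z)^{-1}A^{-1}(1-Z)^{-1}Y^lv,\qquad 0\le j,l<N. \]
\end{proposition}

Adding a zero part to $\lambda$ replaces $V$ by its preimage under $\partial$. This changes neither $W_V$ nor, by Proposition~\ref{tauK}, $u_V$. We may therefore use the same $n$ for all partitions under discussion. The next lemma shows that counting spaces is the same as counting solutions.

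\begin{lemma}\label{inj}
For fixed $n$, the function $u_V$ at a single time determines $V$, and hence $\lambda$.
\end{lemma}
\begin{proof}
Let $\phi$ be the column of the $\phi_j$, and let $\mathcal D\chi=\chi-c\,\phi$ with $c=(\int_x^\infty\chi\phi^\dagger dx')M^{-1}$. For $\operatorname{Im}p>-\frac12$ the function $\psi=\mathcal De^{i(px+p^2y)}$ solves $i\psi_y=\psi_{xx}+u_V\psi$~\cite{MS}. It equals $e^{i(px+p^2y)}$ times a rational function of $p$ with an expansion $\sum_{j\ge0}a_jp^{-j}$, $a_0=1$. Therefore
\[ 2i\,\partial_xa_{j+1}=(i\partial_y-\partial_x^2-u_V)a_j . \]
Each $a_j$ is a continuous function of the span of the polynomials $\xi\mapsto h_l(z+\xi)$. As $x\to\infty$ this span tends to the space of polynomials of degree less than $n$, because the Wronskian has higher degree in $z$ than any other Pl\"ucker coordinate. So the limits of the $a_j$ do not depend on $V$, and by induction $u_V$ determines $\psi$.

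Differentiating in $p$ at $p=k$ shows that $u_V$ determines $\mathcal D$ on all polynomial multiples of $e^{ikx}$. On that space the kernel of $\mathcal D$ is the span of the $\phi_j$. Indeed $\mathcal D\phi_j=0$, while $\mathcal D\chi=0$ implies $c_x=-(\mathcal D\chi)\phi^\dagger M^{-1}=0$. This span determines $V$.
\end{proof}

\section{Classification of multi-lumps with prescribed centers}
Fix $N\ge2$, a partition $\lambda$ of $N$, and distinct points $z_j=r_j+is_j$ with $\eps\le\eps_0$. Here $\eps_0\le\frac12\cdot10^{-3}$ is an absolute constant, which will be decreased finitely many times. In this section and in Section 4.1, all constants $C$ and all constants implied by $O(\cdot)$ are absolute.

\subsection{A normal form}
For a complex parameter $\kappa$ with $|\kappa|\le R:=10^{-3}/\eps$, let
\[ I(\kappa)=\{V\in\Ob_\lambda:\ W_V(z_j,-i\kappa s_j,0,\ldots)=0\ \text{ for }j=1,\ldots,N\}. \]
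This is a section of $\Ob_\lambda$ by $N$ hyperplanes. The set $I(1)$ consists of the spaces with centers at all the $z_j$ at time $0$, whereas $I(0)$ is a fiber of the Wronski map.

Let $D=\diag(z_j)$ and $S=\diag(s_j)$. For a matrix $G$, let $|G|$ be the largest modulus of an entry, and let $\|G\|_0$ be the largest sum of moduli along a row or a column. Put
\[ \|G\|=\|G\|_0+\eps\,|[D,G]|. \]
This norm is submultiplicative by the Leibniz rule, and it dominates the operator norm. Since $|s_j-s_l|\le|z_j-z_l|$, we also have $|[S,G]|\le|[D,G]|$.

\begin{definition}
The point $(\kappa,V)$ is \emph{tame} if $V\in\Omega_\lambda$ and, in some basis $e_1,\ldots,e_N$, the matrices of $V$ satisfy
\begin{equation}\label{normal}
X=D-2i\kappa ZS,\qquad v=(1,\ldots,1)^T,\qquad \|Z\|\le5\eps .
\end{equation}
\end{definition}
\noindent The first condition says that $e_j$ lies in the kernel of $A_j=z_j-X-2i\kappa s_jZ$ for each $j$. In particular it implies $V\in I(\kappa)$. Let $\Sigma_j$ be the diagonal matrix with entries $(s_j-s_l)/(z_j-z_l)$ for $l\ne j$, and $0$ for $l=j$. At a tame point
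\begin{equation}\label{Bj}
A_j=B_j(z_j-D),\qquad B_j=1-2i\kappa Z\Sigma_j,\qquad B_je_j=e_j,\qquad \|B_j-1\|\le10|\kappa|\eps\le 10^{-2}.
\end{equation}
Thus $A_j$ has rank $N-1$. Its left kernel is spanned by $e_j^TB_j^{-1}$, and $e_j^TB_j^{-1}e_j=1$. Differentiating \eqref{wilson} gives
\begin{equation}\label{pi}
\pi_j:=\frac{\partial_{t_2}W_V}{2\partial_{t_1}W_V}(z_j,-i\kappa s_j,0,\ldots)=(B_j^{-1}Z)_{jj}.
\end{equation}
The bound in \eqref{normal} implies a strictly better one.

\begin{lemma}\label{boot}
At a tame point $\|Z\|\le4\eps$ and $|\pi_j|\le2\eps$. Moreover,
\begin{equation}\label{off}
|w_j-1|\le50|\kappa|\eps,\qquad |(z_l-z_j)Z_{lj}+1|\le100|\kappa|\eps\quad(l\ne j).
\end{equation}
\end{lemma}
\begin{proof}
The commutation relation in \eqref{wilson} reads $[D,Z]=1-vw+E$ with $E=2i\kappa Z[S,Z]$, and $|E|\le2|\kappa|\cdot5\eps\cdot5$. Its diagonal entries give $w_j=1+E_{jj}$, and the other entries then give \eqref{off}. Hence the off-diagonal part of $Z$ has norm at most $2.2\,\eps$.

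It remains to bound $Z_{jj}$. The eigenvalues of $A_j$ are the numbers $z_j-\zeta_l$, where the $\zeta_l$ are the roots of the Wronskian of $e^{-i\kappa s_j\partial^2}V\in\Omega_\lambda$. The $j$th column of $A_j$ vanishes. So one eigenvalue is $0$, say $\zeta_j=z_j$, and the others are the eigenvalues of the invertible matrix $B_j'(z_j-D')$, where the prime denotes removal of the $j$th row and column. By Weyl's inequality, the sum of the moduli of the eigenvalues of a matrix is at most its trace norm $\|\cdot\|_{\rm tr}$. Together with \eqref{gaudin} this gives
\[ |\pi_j|\le\sum_{l\ne j}\frac1{|z_j-\zeta_l|}\le\big\|(z_j-D')^{-1}(B_j')^{-1}\big\|_{\rm tr}\le\frac{\eps}{0.99}. \]
By \eqref{Bj} and \eqref{pi}, $|\pi_j-Z_{jj}|\le0.06\,\eps$. Therefore $|Z_{jj}|\le1.1\,\eps$ and $\|Z\|\le3.3\,\eps$.
\end{proof}

\subsection{Counting the solutions}
Let $\mathcal I=\{(\kappa,V):|\kappa|\le R,\ V\in I(\kappa)\}$, which is compact.

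\begin{lemma}\label{all}
Every point of $\mathcal I$ is tame. Each $I(\kappa)$ is a finite subset of $\Omega_\lambda$ of total multiplicity $d_\lambda$.
\end{lemma}
\begin{proof}
\emph{The tame set is closed.} Along a convergent sequence of tame points we may assume that $Z$, $X$ and $w$ converge. Then the determinants \eqref{wilson} converge to a polynomial containing the term $t_1^N$. The class of $W_V$ up to a scalar is continuous on $\Ob_\lambda$, so the limiting space has a Wronskian of degree $N$. By (F1) it lies in $\Omega_\lambda$, and its matrices satisfy \eqref{normal}.

\emph{The tame set is open in $\mathcal I$.} Let $(\kappa,V)\in\mathcal I$ be close to a tame point. Then $V\in\Omega_\lambda$, and by (F2) its data $X,Z,v$ can be chosen close to those in \eqref{normal}. Each $A_j$ is singular and is close to a matrix with kernel $\C e_j$, so it has a kernel vector close to $e_j$. Take these vectors as a new basis, scaled so that $v=(1,\ldots,1)^T$. The first two conditions of \eqref{normal} then hold. The third holds by continuity, since $\|Z\|\le4\eps$ at the original point.

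\emph{The case $\kappa=0$.} The Wronskian of $V\in I(0)$ has $N$ distinct roots, so $V\in\Omega_\lambda$ and we may take $X=D$. The commutation relation gives $v_jw_j=1$. After scaling the basis, $v_j=w_j=1$, $Z_{lj}=-(z_l-z_j)^{-1}$ for $l\neq j$, and $Z_{jj}=p_j$. By \eqref{gaudin}, $\|Z\|\le3\eps$. Thus all of $I(0)$ is tame.

\emph{The count.} The tame part $I_0(\kappa)$ of $I(\kappa)$ is a union of connected components of a projective variety, and it lies in the affine space $\Omega_\lambda$. So it is finite. Isolated zeros of $N$ holomorphic equations in $\C^N$ persist under perturbation with the same total multiplicity. Since the tame set is compact and open in $\mathcal I$, the total multiplicity of $I_0(\kappa)$ is independent of $\kappa$. At $\kappa=0$ it equals $d_\lambda$ by (F1) and B\'ezout's theorem.

Suppose finally that $I(\kappa)$ has a point $V'$ outside $I_0(\kappa)$. Perturb the $N$ hyperplanes slightly and generically among the hyperplanes through $V'$. Since $V'$ is the only base point of this linear system, the new section of $\Ob_\lambda$ is finite. It has multiplicity $d_\lambda$ near $I_0(\kappa)$ and also contains $V'$. This contradicts $\deg\Ob_\lambda=d_\lambda$.
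\end{proof}

To see when the $d_\lambda$ points are distinct, consider the hyperplanes $W_V(z_j,c_j,0,\ldots)=0$ for arbitrary $(z_j,c_j)_{j=1}^N\in\C^{2N}$. Because $\Ob_\lambda$ is projective, the parameters for which the section leaves $\Omega_\lambda$ or is not transversal form an algebraic set. By (F3) it is a proper subset of $\C^{2N}$. The real subspace $c_j=-i\operatorname{Im}z_j$ is Zariski dense in $\C^{2N}$, so it is not contained in this set. In the special case where all $s_j$ equal $s_1$, the set $I(1)$ consists of the $V$ for which the Wronskian of $e^{is_1(\partial-\partial^2)}V$ has the real roots $r_j$, and (F3) applies directly. Together with Lemma~\ref{inj}, this completes the classification.

\begin{proposition}\label{count}
There is an absolute constant $\eps_0>0$ with the following property. Let $\lambda$ be a partition of $N$, let $t\in\mathbb R$, and let $z_1,\ldots,z_N$ satisfy $\eps\le\eps_0$. Then exactly $d_\lambda$ multi-lump solutions of type $\lambda$, counted with multiplicity, have centers at all of these points at time $t$. These solutions are distinct for all configurations outside a proper real algebraic subset of $\C^N$, and for all configurations on a line $y=\text{const}$.
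\end{proposition}

Summing over $\lambda$, a generic separated configuration carries as many $N$-lump solutions as there are standard Young tableaux with $N$ boxes. This is the number of involutions in $S_N$, namely $2,4,10,26,76,\ldots$ for $N=2,3,\ldots$

\begin{example}\label{ex}
Let $\lambda=(1,2)$, so that $d_\lambda=2$ and $V=\operatorname{span}\{z+\alpha,\ z^3+\beta z^2+\gamma\}$. The Wronskian is $2z^3+(3\alpha+\beta)z^2+2\alpha\beta z-\gamma$. Centers at the real points $-L,0,L$ at $t=0$ require $\alpha=\pm L/\sqrt3$, $\beta=-3\alpha$ and $\gamma=0$. The two solutions have
\[ P_V=z^3-L^2z\pm2\sqrt3\,L\,(\tfrac32t-is)+3t . \]
\end{example}

\subsection{The wave form}
Let $V\in I(1)$ and $t=0$. By \eqref{normal},
\[ A=(z-D)-2iZ(s-S). \]
If $z$ is not one of the $z_j$, then $A(z-D)^{-1}=1+O(\eps)$ in norm. So there are no other centers.

We now estimate $\tau$ near an arbitrary point $z^0=r^0+is^0$. Let $z_l$ be a nearest center, and put $d=1+|z^0-z_l|$. For $j\ne l$ we have $2|z^0-z_j|\ge\max(d,|z_l-z_j|)$. Let $r$ and $s$ range over the \emph{complex} polydisc $|r-r^0|,|s-s^0|\le d/100$, with $z=r+is$ as before. On this polydisc $|z-z_j|$ is comparable to $|z^0-z_j|$ for $j\ne l$, and $\sum_{j\ne l}|z-z_j|^{-1}=O(\eps)$. For a matrix function $G$ write $G^*(r,s)=G(\bar r,\bar s)^\dagger$. Proposition~\ref{tauK} continues analytically to $\tau=\det A\,\det A^*\det(1+K^*K)$.

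Let $\Delta$ be diagonal, with $\Delta_j=z-z_j$ for $j\ne l$ and $\Delta_l=d$, and let $\zeta=(z-z_l)/d=O(1)$. Then
\[ A=\big(B+(\zeta-1)e_le_l^T\big)\Delta,\qquad B=1-2iZ(s-S)\Delta^{-1},\qquad \|B-1\|=O(\eps). \]
The formulas for a rank one perturbation give
\begin{gather*}
\det A=q\,\det B\prod_{j\ne l}(z-z_j),\qquad q=d\big(1+(\zeta-1)(B^{-1})_{ll}\big)=z-z_l+O(\eps d),\\
A^{-1}=\Delta^{-1}B^{-1}+\frac{d(1-\zeta)}{q}\,\Delta^{-1}B^{-1}e_le_l^TB^{-1}.
\end{gather*}
Let $\alpha_j$ be the column with entries $wY^m(1-Z)^{-1}e_j$, and let $\beta_j$ be the row with entries $e_j^TB^{-1}(1-Z)^{-1}Y^mv$, where $0\le m<N$. By Lemma~\ref{boot} these entries are $1+O(\eps)$ for $m=0$, and are at most $(C\eps)^m$ in modulus for $m\ge1$. Thus $\alpha_j=\mathbf e+O(\eps)$ and $\beta_j=\mathbf e^T+O(\eps)$ in Euclidean norm, where $\mathbf e=(1,0,\ldots,0)^T$. Inserting $A^{-1}$ into $K$ yields
\[ K=K_0+\frac{\alpha\beta_l}{q},\qquad K_0=\sum_{j\ne l}\frac{\alpha_j\beta_j}{z-z_j},\qquad
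\alpha=\frac qd\,\alpha_l+(1-\zeta)\sum_j\frac{d}{\Delta_j}(B^{-1})_{jl}\,\alpha_j . \]
Here $\|K_0\|_{\rm tr}=O(\eps)$. Also $\alpha=\mathbf e+O(\eps)$, because $q/d=\zeta+O(\eps)$ and $d/\Delta_j=O(1)$.

Write $\det(1+K^*K)=\det\big(\begin{smallmatrix}1&-K^*\\K&1\end{smallmatrix}\big)$. This block matrix is a rank two perturbation of the same matrix formed with $K_0$. The latter is $1+O(\eps)$ in trace norm, so its determinant and its inverse are $1+O(\eps)$. Consequently
\[ qq^*\det(1+K^*K)=(1+O(\eps))\det\begin{pmatrix}q+O(\eps)&-1+O(\eps)\\1+O(\eps)&q^*+O(\eps)\end{pmatrix}=\tau_l+O(\eps d^2), \]
where $\tau_j=1+(r-r_j)^2+(s-s_j)^2$. On the polydisc $|\tau_l|\ge d^2/4$, and $\prod_{j\ne l}(\tau_j-1)/\tau_j=1+O(\eps^2)$. We arrive at
\begin{equation}\label{factor}
\tau=(1+O(\eps))\,\det B\,\det B^*\prod_{j=1}^N\tau_j .
\end{equation}
This extends by continuity to the points where $qq^*=0$, and the first factor is holomorphic.

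By Cauchy's estimate, the first factor of \eqref{factor} contributes $O(\eps d^{-2})$ to $\partial_r^2\ln\tau$ on the polydisc of half the radius. Next,
\[ \partial_r^2\ln\det B=\tr(B^{-1}B_{rr})-\tr\big((B^{-1}B_r)^2\big)=O\Big(\eps\sum_{j\ne l}|z^0-z_j|^{-2}\Big). \]
Indeed, $B_r$ and $B_{rr}$ equal $Z$ times diagonal matrices whose $l$th entries vanish and whose other entries are $O(|z-z_j|^{-1})$ and $O(|z-z_j|^{-2})$ respectively. The same bound holds for $B^*$. Cauchy's estimate then bounds all higher derivatives at $z^0$.

In particular, $u_V=U(z-z_l)+O(\eps)$ with all derivatives up to second order, on the set where $z_l$ is the nearest center. The only critical point of $U=4(1-r^2+s^2)/(1+r^2+s^2)^2$ with a positive value is its nondegenerate maximum $U(0)=4$. We have proved the following.

\begin{proposition}\label{shape}
Let $u$ be any of the solutions in Proposition~\ref{count}. At time $t$ its centers are exactly $z_1,\ldots,z_N$, and on the whole plane
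\begin{equation}\label{sum}
\Big|\partial_r^m\partial_s^{m'}\Big(u-\sum_{j=1}^NU(z-z_j)\Big)\Big|\le C_{m,m'}\,\eps\sum_{j=1}^N\frac1{1+|z-z_j|^2}\le 2C_{m,m'}\,\eps,
\end{equation}
where $C_{m,m'}$ depends only on $m$ and $m'$. In the region $u\ge1$ there are exactly $N$ critical points. They are nondegenerate maxima of height $4+O(\eps)$, located at $z_j+O(\eps)$.
\end{proposition}

We call these maxima the \emph{peaks}. They too can be placed exactly.

\begin{corollary}
If $\eps\le\eps_0/2$, then for every partition $\lambda$ of $N$ some solution of type $\lambda$ has its peaks exactly at $z_1,\ldots,z_N$ at the given time.
\end{corollary}
\begin{proof}
Let $\mathcal P\subset\C^N$ be the product of the open unit discs about the $z_j$. Every configuration in its closure has separation \eqref{eps} at most $\eps_0$. By \eqref{pi}, the differential of $P_V$ at the $j$th center is a nonzero complex multiple of $dz-2i\pi_j\,ds$, which is invertible and preserves orientation. So the spaces $V\in\Omega_\lambda$ with centers in $\mathcal P$ form an open set $\mathcal U$. By Lemma~\ref{all} the closure of $\mathcal U$ in $\Ob_\lambda$ lies in $\Omega_\lambda$, and the map from $V$ to its centers sends $\partial\mathcal U$ to $\partial\mathcal P$. Since $P_V$ is holomorphic in $V$, this map has positive Jacobian at each of the $d_\lambda$ points of a generic fiber. Its degree is therefore $d_\lambda\ne0$. The map from $V$ to its peaks is continuous and differs from it by $O(\eps)<1$ in each coordinate. By homotopy invariance of the degree, it takes the value $(z_1,\ldots,z_N)$.
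\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] The order $\eps$ in \eqref{sum} is sharp, and a large minimal distance does not by itself make the error small. Take $n=1$ and $f_1=z\prod_{j=1}^{N-1}(1+z/(jL))$, with $L=c^{-1}\sum_{j<N}1/j$ for a small fixed $c>0$. The centers at $t=0$ are the points $-jL$, $0\le j<N$. As $N\to\infty$ we have $L\to\infty$, $\eps\to2c$ and $f_1\to ze^{cz}$, with $|f_1|\le|z|e^{c|z|}$. By \eqref{tau}, on the line $s=0$ the solution tends to $2\partial_r^2\ln((r-r_0)^2+(1-2c)^{-2})\le4(1-2c)^2$ for some real $r_0$. The sum of simple lumps tends to $4$ at the origin. So the limiting error is at least $16c(1-c)$.
\item[(b)] For fixed $N$, the classification covers every $N$-lump solution which looks like $N$ separated lumps. Indeed, the map from the compact set $\bigcup_{|\mu|\le N}\Omega_\mu$ to the restriction of $u_V$ to the unit disc is continuous. It is injective by Lemma~\ref{inj} and analyticity, so it has a continuous inverse. Hence, if $u_V$ is close enough to $U(z-z')$ on the unit disc about a point $z'$, then after translation $P_V$ is close to a multiple of $z-z'$, and there is a center near $z'$.
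\end{itemize}
\end{remark}

\section{Dynamics and long time asymptotics of $N$-lumps}

\subsection{Equations of motion}
Let $V\in I(1)$, and now let $t$ vary near $0$. By \eqref{A} and \eqref{Bj},
\[ B_j^{-1}A=(z_j-D)+E,\qquad E=B_j^{-1}\big(z-z_j-2i(s-s_j)Z+3t(Z-Z^2)\big). \]
Taking the Schur complement at the entry $(j,j)$, the equation $\det A=0$ near $(z_j,0)$ becomes
\begin{equation}\label{schur}
E_{jj}=\sum_{l\ne j}\frac{E_{jl}E_{lj}}{z_j-z_l}+\text{terms of order at least $3$ in }E .
\end{equation}
The real-linear map $z\mapsto z-2i\pi_js$ is $1+O(\eps)$. By the implicit function theorem the center continues to a real analytic curve $z_j(t)$. The terms of first order in $t$ give
\begin{equation}\label{vel}
\dot z_j-2i\pi_j\dot s_j+3\pi_j-3(B_j^{-1}Z^2)_{jj}=0,\qquad\text{so that}\qquad \dot z_j=-3\pi_j+O(\eps^2).
\end{equation}
Along this curve, at $t=0$, we have $\dot E=\dot z_j+3Z+G$ with $\|G\|=O(\eps^2)$. By the definition of the norm, the off-diagonal entries $G_{lm}$ are $O(\eps/|z_l-z_m|)$. Hence \eqref{off} gives $\dot E_{lm}=-3(1+O(\eps))/(z_l-z_m)$ for $l\neq m$. The terms of second order in \eqref{schur} now yield
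\begin{equation}\label{acc}
\ddot z_j-2i\pi_j\ddot s_j=2\sum_{l\ne j}\frac{\dot E_{jl}\dot E_{lj}}{z_j-z_l}=-18\sum_{l\ne j}\frac{1+O(\eps)}{(z_j-z_l)^3}.
\end{equation}

It remains to compare $\pi=(\pi_1,\ldots,\pi_N)$ with the Gaudin eigenvalues. By Lemma~\ref{all}, the part of $\mathcal I$ over the disc $|\kappa|<R$ is an analytic curve. Its normalization is a branched covering of the disc with at most $d_\lambda$ sheets. On it the functions $\pi_j$ are holomorphic and bounded by $2\eps$. At each point over $\kappa=0$ they form a joint eigenvalue of the $H_j(z_1,\ldots,z_N)$, by (F3). Define
\[ \Psi(\kappa)=\sum_{Q\text{ over }\kappa}\ln\max_j\frac{|\pi_j(Q)-\pi_j(1,V)|}{4\eps}, \]
where branch points are counted with multiplicity. This function is nonpositive, and it is subharmonic or identically $-\infty$.

Near a point above $(1,V)$ there is a local coordinate $\varsigma$ with $\kappa-1=\varsigma^m$. The $m$ nearby sheets each contribute at most $\ln|\varsigma|+\text{const}$, so $\Psi\le\ln|\kappa-1|+\text{const}$ near $\kappa=1$. Comparison with the Green function of the disc gives $\Psi(0)\le-\ln R$. Therefore some $Q$ over $\kappa=0$ satisfies $\max_j|\pi_j(Q)-\pi_j(1,V)|\le4\eps R^{-1/d_\lambda}$. Combining this with \eqref{vel} and \eqref{acc} gives the next result.

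\begin{proposition}\label{dyn}
Suppose that at some time a multi-lump solution of type $\lambda$ has centers $z_1,\ldots,z_N$ with $\eps\le\eps_0$. Then the centers depend analytically on $t$ near that time, and
\[ \Big|\ddot z_j+18\sum_{l\ne j}\frac1{(z_j-z_l)^3}\Big|\le C\eps\sum_{l\ne j}\frac1{|z_j-z_l|^3}. \]
Moreover, the Gaudin Hamiltonians $H_j(z_1,\ldots,z_N)$ in the representation $\lambda$ have a joint eigenvalue $(p_1,\ldots,p_N)$ such that
\[ |\dot z_j+3p_j|\le C\eps^{1+1/d_\lambda},\qquad j=1,\ldots,N. \]
The constant $C$ is absolute.
\end{proposition}

\begin{remark}
\begin{itemize}
\item[(a)] By~\cite[Theorem 1.2]{MTV2}, the joint eigenvalues for all $\lambda$ make up exactly the set on which all the Calogero-Moser integrals vanish, and different partitions give disjoint parts of it. This identifies the reduction expected in~\cite{CZ1}. For $\lambda=(N)$ the transpositions act trivially, and $\dot z_j=-3\sum_{l\ne j}(z_j-z_l)^{-1}+O(\eps^2)$.
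\item[(b)] In Example~\ref{ex} the formula for $P_V$ gives the velocities $\pm\frac{3\sqrt3}{2L}(-1,2,-1)+O(L^{-2})$. This agrees with the eigenvalues $\pm\sqrt3/L$ of $H_2=((1\,2)-(2\,3))/L$. The two solutions have the same partition and the same centers, but their peaks move in opposite directions.
\end{itemize}
\end{remark}

\subsection{Splitting for large times}
In this subsection constants may depend on $\lambda$ and $V$. By Proposition~\ref{shape}, a solution splits into $N$ simple lumps as soon as it has $N$ centers whose mutual distances tend to infinity. For $c\ne0$, the polynomial $W_\lambda(\,\cdot\,,c,0,\ldots)$ is a rescaled Wronskian-Hermite polynomial. The following lemma shows that its multiple roots, if there are any, do not prevent the splitting. A similar mechanism appears for rogue waves in~\cite{YY4}.

\begin{lemma}\label{root}
Let $c\ne0$, and let $\xi$ be a root of $W_\lambda(\,\cdot\,,c,0,\ldots)$ of multiplicity $m$. There are a staircase partition $\nu$ of $m$ and a constant $c_0\ne0$ such that
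\[ W_\lambda(\xi+\delta_1,c+\delta_2,\delta_3,\ldots)=c_0W_\nu(\delta_1,\delta_2,\ldots)+\text{terms of weight greater than }m . \]
The polynomials $W_\nu(\,\cdot\,,0,\pm1,0,\ldots)$ have $m$ simple roots.
\end{lemma}
\begin{proof}
By the Cauchy-Binet formula the left side is a linear combination of the $W_\mu(\delta)$. Up to nonzero factors, the coefficients are the Pl\"ucker coordinates of $e^{\xi\partial+c\partial^2}\operatorname{span}\{z^{m_j}\}$. A basis of this space with distinct orders of vanishing at $0$ shows that one of the partitions $\nu$ which occur is contained in all the others. This gives the expansion, with $|\nu|$ in place of $m$.

By homogeneity, $W_\lambda(t_1,t_2,0,\ldots)=\prod_l(t_1-\xi_l\sqrt{t_2/c})$, where the $\xi_l$ are all the roots. At $(\xi,c)$ its part of lowest weight is a multiple of $\delta_1^m$. Hence $W_\nu(\delta_1,\delta_2,0,\ldots)=\delta_1^m$ and $|\nu|=m$. The order of vanishing of this polynomial at $\delta_1=0$ is the size of the $2$-core of $\nu$~\cite{BDS}, \cite[Proposition 4.1]{CZ1}. So $\nu$ equals its $2$-core, which is a staircase. Then $W_\nu(\,\cdot\,,0,\pm1,0,\ldots)$ is a rescaled Yablonskii-Vorob'ev polynomial, and its roots are simple~\cite{FOU}.
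\end{proof}

The solutions whose long time behavior is studied in~\cite{CZ1,YY1} have a common phase function in all the $\phi_j$. They correspond to the spaces
\begin{equation}\label{common}
V=e^{\gamma_1\partial+\gamma_2\partial^2+\cdots}\operatorname{span}\{z^{m_1},\ldots,z^{m_n}\}.
\end{equation}

\begin{proposition}\label{long}
Let $\lambda$ be any partition of $N\ge2$.
\begin{itemize}
\item[(a)] For every $V$ of the form \eqref{common} and all large $|t|$, the solution has exactly $N$ centers $z_j(t)$, and $\eps=O(|t|^{-1/3})$.
\item[(b)] For Lebesgue almost every $V\in\Omega_\lambda$ and all large $|t|$, the solution has exactly $N$ centers $z_j(t)$, and $\eps\to0$ as $|t|\to\infty$.
\end{itemize}
In both cases $u_V=\sum_jU(z-z_j(t))+O(\eps)$ uniformly on the plane.
\end{proposition}
\begin{proof}
(a) Here $P_V=W_\lambda(z+\gamma_1,\frac32t-is+\gamma_2,-t+\gamma_3,\gamma_4,\ldots)$. Let $\pm$ be the sign of $t$, and let $\xi,m,\nu$ be as in Lemma~\ref{root} with $c=\pm\frac32$. Put $z=|t|^{1/2}\xi+|t|^{1/3}\zeta$ and $\varrho=|t|^{-1/6}$. By homogeneity, $|t|^{-N/2}P_V$ is the left side of the expansion in the lemma, with
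\[ \delta_1=\varrho\zeta+O(\varrho^3),\qquad\delta_2=O(\varrho^3),\qquad\delta_3=\mp\varrho^3+O(\varrho^9),\qquad\delta_j=O(\varrho^{3j})\quad(j\ge4). \]
Thus $\varrho^{-m}|t|^{-N/2}P_V\to c_0W_\nu(\zeta,0,\mp1,0,\ldots)$ locally uniformly in $\zeta$. A winding number argument gives a center near each of the $m$ simple roots of the limit. Taking all $\xi$, we obtain $N$ centers whose mutual distances are at least a constant times $|t|^{1/3}$. Proposition~\ref{shape} gives the rest.

(b) We treat $t\to+\infty$; the other case is identical. Call a zero $z'$ of a polynomial $P(r,s)$ of degree at most $N$ \emph{$\delta$-simple} if $P(z'+z)$ is a nonzero multiple of $z$ plus a polynomial in $r,s$ whose coefficients, after division by that multiple, all have modulus less than $\delta$. This is an open semialgebraic condition. For small $\delta$, such a zero has index $+1$, and its distance to all other zeros exceeds a bound which tends to infinity as $\delta\to0$. Now $P_V$ equals $z^N$ plus terms of lower degree in $r,s$, so the indices of its zeros add up to $N$. It therefore suffices to show that for almost every $V$ and every $\delta>0$, all centers are $\delta$-simple for large $t$.

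An unbounded semialgebraic set of positive times contains a half-line. So the exceptional $V$ lie in the union, over $m\in\mathbb N$, of the semialgebraic sets
\[ \mathcal E_m=\{V\in\Omega_\lambda:\ \text{for every $t\ge m$ some center is not $\tfrac1m$-simple}\}. \]
We show that $\mathcal E_m$ has empty interior, and hence measure zero. Suppose otherwise. By semialgebraic choice and cell decomposition~\cite{vdD}, one can select a center $c(V,t)$ which is not $\frac1m$-simple and which is continuous on $\mathcal O\times[t_0,\infty)$, for some open ball $\mathcal O$ and some $t_0$.

Fix $V\in\mathcal O$ and write $c=c(V,t)$. Since $W_V$ is monic in $t_1$ and has weighted degree $N$, we have $c=O(t^{1/2})$. The operator $\Gamma_c=\exp(c\,\partial-i(\operatorname{Im}c)\partial^2)$ translates the solution so that $c$ moves to the origin. By compactness, $\Gamma_cV_t$ converges along some sequence $t\to\infty$ to a space $V^*\in\Omega_\mu\subset\Ob_\lambda$. This space has a center at the origin. Here and below, the centers of a space are taken at time $0$.

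By Lemma~\ref{root}, $W_\mu(\,\cdot\,,1,\alpha,0,\ldots)$ has simple roots for some small $\alpha>0$. Put $q=\rho^2\partial^2+\alpha\rho^3\partial^3$. As $\rho\to\infty$, the polynomial $\rho^{-|\mu|}P_{e^qV^*}(\rho z,0)$ tends to $W_\mu(z,1,\alpha,0,\ldots)$ coefficientwise. Hence we can fix $\rho$ so that \emph{all} centers of $e^qV^*$ are $\frac1m$-simple.

We now realize the change from $V^*$ to $e^qV^*$ by a perturbation of $V$ of size $O(1/t)$. For $\sigma\in[0,1]$ and large $t$, there is a formal series $\varphi(\partial)$ without constant term such that
\[ \omega(\varphi(\partial))=\omega(\partial)+\sigma q/t,\qquad \varphi(\partial)=\partial+O(1/t)\ \text{ coefficientwise}. \]
It is obtained by taking square roots, because $\omega$ vanishes to exactly second order at $0$ and $q$ to at least second order. Define $(\Phi_\sigma f)(\xi)=(e^{\xi\varphi(\partial)}f)(0)$. This linear map preserves degrees, depends continuously on $\sigma$, and satisfies $\partial\,\Phi_\sigma=\Phi_\sigma\,\varphi(\partial)$. Also $\Phi_0=1$, and $\Phi_\sigma=1+O(1/t)$ on polynomials of bounded degree. Therefore $\Phi_\sigma V\in\mathcal O$ for large $t$, and along our sequence
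\[ \Gamma_c(\Phi_\sigma V)_t=\Phi_\sigma\,e^{\sigma q+O(t^{-1/2})}\,\Gamma_cV_t\longrightarrow e^{\sigma q}V^*, \]
uniformly in $\sigma$.

The centers of all the spaces $e^{\sigma q}V^*$ lie in one disc $|z|<L$. So for large $t$ in the sequence, no $(\Phi_\sigma V)_t$ has a center on the circle $|z-c|=L$. By continuity in $\sigma$, $|c(\Phi_1V,t)-c|<L$. Any limit point of these differences is a center of $e^qV^*$ which is not $\frac1m$-simple. This contradicts the choice of $q$.
\end{proof}

The word ``almost'' cannot be removed. In Example~\ref{ex}, the spaces with $\beta-3\alpha=2$ satisfy $V_t=V$ for all $t$. They give traveling bound states of three lumps, of the kind studied in~\cite{GPS,LWY}.

\section{Concluding remarks}
A partition $\lambda$ fixes a $2N$-dimensional family of KPI multi-lumps. It has been shown that every well separated configuration of $N$ points occurs in every such family, and that it occurs $d_\lambda$ times. All these solutions have the same wave form up to $O(\eps)$. The partition shows itself in the velocities of the peaks, through the representation of $S_N$ on which the Gaudin Hamiltonians act.

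The description holds as long as $\eps\le\eps_0$, so it does not cover close collisions. We have not computed $\eps_0$, and we do not know the best exponent in the velocity estimate of Proposition~\ref{dyn}. Since all bounds are independent of $N$, they may also be useful for constructing solutions with infinitely many lumps.

\begin{thebibliography}{99}\small
\bibitem{ACTV} M. J. Ablowitz, S. Chakravarty, A. D. Trubatch and J. Villarroel, A novel class of solutions of the non-stationary Schr\"odinger and the Kadomtsev-Petviashvili I equations, Phys. Lett. A 267 (2000), 132--146.
\bibitem{BDS} N. Bonneux, C. Dunning and M. Stevens, Coefficients of Wronskian Hermite polynomials, Stud. Appl. Math. 144 (2020), 245--288.
\bibitem{CZ1} S. Chakravarty and M. Zowada, Classification of KPI lumps, arXiv:2204.07872.
\bibitem{CZ2} S. Chakravarty and M. Zowada, Dynamics of KPI lumps, arXiv:2111.05519.
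\bibitem{CZ3} S. Chakravarty and M. Zowada, Multi-lump wave patterns of KPI via integer partitions, Physica D 446 (2023), 133644.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{FHV} G. Felder, A. D. Hemery and A. P. Veselov, Zeros of Wronskians of Hermite polynomials and Young diagrams, Physica D 241 (2012), 2131--2137.
\bibitem{FOU} S. Fukutani, K. Okamoto and H. Umemura, Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations, Nagoya Math. J. 159 (2000), 179--200.
\bibitem{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GPS} K. A. Gorshkov, D. E. Pelinovsky and Yu. A. Stepanyants, Normal and anomalous scattering, formation and decay of bound states of two-dimensional solitons described by the Kadomtsev-Petviashvili equation, JETP 77 (1993), 237--245.
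\bibitem{KP} B. B. Kadomtsev and V. I. Petviashvili, On the stability of solitary waves in weakly dispersing media, Sov. Phys. Dokl. 15 (1970), 539--541.
\bibitem{LWY} Y. Liu, J. Wei and W. Yang, Uniqueness of lump solutions of KP-I equation, arXiv:2309.01048.
\bibitem{MZ} S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its and V. B. Matveev, Two-dimensional solitons of the Kadomtsev-Petviashvili equation and their interaction, Phys. Lett. A 63 (1977), 205--206.
\bibitem{MS} V. B. Matveev and M. A. Salle, \emph{Darboux Transformations and Solitons}, Springer, 1991.
\bibitem{MTV1} E. Mukhin, V. Tarasov and A. Varchenko, Schubert calculus and representations of the general linear group, J. Amer. Math. Soc. 22 (2009), 909--940.
\bibitem{MTV2} E. Mukhin, V. Tarasov and A. Varchenko, KZ characteristic variety as the zero set of classical Calogero-Moser Hamiltonians, SIGMA 8 (2012), 072.
\bibitem{QW} T. Qiu and Z. Wang, A generalized long-wave limit method with spectral perturbations, arXiv:2606.15174.
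\bibitem{W} G. Wilson, Collisions of Calogero-Moser particles and an adelic Grassmannian, Invent. Math. 133 (1998), 1--41.
\bibitem{YY1} B. Yang and J. Yang, Pattern transformation in higher-order lumps of the Kadomtsev-Petviashvili I equation, arXiv:2110.00953.
\bibitem{YY2} B. Yang and J. Yang, Concentric-ring patterns of higher-order lumps in the Kadomtsev-Petviashvili I equation, arXiv:2411.17364.
\bibitem{YY3} B. Yang and J. Yang, Rogue-wave and lump patterns associated with the third Painlev\'e equation, arXiv:2604.23275.
\bibitem{YY4} B. Yang and J. Yang, Triangular rogue clusters associated with multiple roots of Adler-Moser polynomials in integrable systems, 2025.
\end{thebibliography}
\end{document}
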